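\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator\QI{QI}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\vol{vol}
\newcommand\Z{{\mathbf Z}}
\newcommand\Q{{\mathbf Q}}
\newcommand\hyp{{\mathbf H}}
\newcommand\G{{\mathcal G}}
\newcommand\N{{\mathcal N}}
\newcommand\W{{\mathcal W}}
\newcommand\cS{{\mathcal S}}
\newcommand\bdy{\partial}
\newcommand\from{\colon}

\begin{document}
\title{Maximally symmetric trees without cocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mosher, Sageev and Whyte classified the maximal uniform cobounded subgroups
of the quasi-isometry group of a bounded valence, bushy tree. We remove the
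coboundedness hypothesis. The first theorem says that every quasi-action on
such a tree is quasiconjugate to an isometric action on a tree. We then
characterize and classify all maximal uniform subgroups; there is a
continuum of conjugacy classes. The last theorem gives a condition, weaker
than coboundedness, under which a uniform subgroup lies in a maximal one,
and shows that some cyclic groups and some tree lattices lie in none.
\end{abstract}

\section{Introduction}

A subgroup of the quasi-isometry group $\QI(X)$ of a metric space is
\emph{uniform} if its elements have representatives with common
quasi-isometry constants. Any quasi-isometry $Y\to X$ carries $\Isom Y$ to
such a subgroup, and the more symmetric $Y$ is, the larger the subgroup.
Given $X$, three questions arise:
\begin{enumerate}
\item Does every uniform subgroup come from an isometric action on a space
of the same kind as $X$?
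\item What are the maximal uniform subgroups?
\item Does every uniform subgroup lie in a maximal one?
\end{enumerate}

For $X=\hyp^2$ or $\hyp^3$, every uniform subgroup can be conjugated into
$\Isom X$ \cite{Markovic,Sullivan,Tukia80}, and this settles all three
questions. For $\hyp^n$ with $n\ge4$ the same holds for cobounded subgroups
\cite{Tukia86}, but fails in general \cite{Tukia81}.

Now let $X$ be a tree of bounded valence which is \emph{bushy}: every point
is uniformly close to a vertex with at least three unbounded complementary
components. Mosher, Sageev and Whyte answered the three questions for
cobounded subgroups. Every cobounded quasi-action is quasiconjugate to an
action on a tree \cite[Theorem 1]{MSW:QT}. Every uniform cobounded subgroup
lies in a maximal one, and the maximal ones form countably many conjugacy
classes, described by finite edge-indexed graphs \cite[Theorems 1 and
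2]{MSW:Max}. The characterization of arbitrary quasi-actions is raised as a
general problem in the introduction to \cite{MSW:QT}.

We treat arbitrary uniform subgroups. Question (1) has a positive answer, as
for $\hyp^2$ and $\hyp^3$. Question (2) is answered by a complete
classification, which includes groups of a kind not seen in the cobounded
theory. Question (3) has a negative answer.

\paragraph{Statements of results}
Call a tree \emph{branching} if its valences are at least $3$ and are
bounded above. All bounded valence, bushy trees are quasi-isometric to the
trivalent tree $\tau$.

\begin{theorem}[Rigidity of arbitrary quasi-actions]\label{ThmRigidity}\quad
\begin{enumerate}
\item Let $X$ be a connected graph of bounded valence which is
quasi-isometric to a tree. Then the automorphism group of $X$ acts on a
bounded valence tree $T$, and there is an equivariant quasi-isometry from
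the vertex set of $X$ to $T$.
\item Every quasi-action of a group on a bounded valence, bushy tree is
quasiconjugate to an isometric action on a branching tree.
\end{enumerate}
In both parts, the valence of the new tree and the constants of the
quasi-isometry are bounded in terms of the constants of the given data.
\end{theorem}

A branching tree $T$ is \emph{maximally symmetric} if $\Isom T$ is a maximal
uniform subgroup of $\QI(T)$. To recognize such trees we use the quotient
$T/\Isom T$, an edge-indexed graph which may be infinite. An edge of such a
graph is \emph{thick} if both of its orientations have index $\ge2$, and
\emph{slack} if it has two distinct orientations, both of index~$1$. The
graph is \emph{admissible} if every edge is thick or slack and the slack
edges form a forest. It is \emph{index~1 normalized} if every edge is thick,
and we use the same term for $T$ when $T/\Isom T$ has this property. A
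\emph{rearrangement} of an admissible graph replaces the components of the
slack forest by uniformly quasi-isometric ones. The rearrangements of an
index~1 normalized graph are its \emph{blowups}. Precise definitions are in
\S\ref{SecGraphs}.

\begin{theorem}[Characterizing maximally symmetric trees]\label{ThmChar}
For any branching tree $T$ the following are equivalent:
\begin{enumerate}
\item $T$ is maximally symmetric.
\item $T/\Isom T$ is admissible, and none of its rearrangements has a proper
subcover.
\end{enumerate}
When $T$ is index~1 normalized, they are also equivalent to each of the
following:
\begin{enumerate}
\setcounter{enumi}{2}
\item Every continuous, proper monomorphism $\Isom T\to\Isom T'$, where $T'$
is a locally finite tree with no proper $\Isom T$-invariant subtree, is an
isomorphism.
\item $\Isom T$ is maximal among convergence groups of homeomorphisms of
$\bdy T$.
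\end{enumerate}
\end{theorem}

\begin{theorem}[Classification]\label{ThmClass}\quad
\begin{enumerate}
\item Every maximal uniform subgroup of $\QI(\tau)$ is the image of $\Isom
T$ under a quasi-isometry $T\to\tau$, with $T$ branching. Passing to
$T/\Isom T$ gives a bijection from the conjugacy classes of these subgroups
to those rearrangement classes of admissible graphs in which no member has a
proper subcover.
\item Up to isomorphism, a rearrangement class has at most one index~1
normalized member. The cobounded maximal subgroups correspond to the classes
with a finite index~1 normalized member.
\item There are exactly $2^{\aleph_0}$ conjugacy classes. Each of the
following kinds accounts for $2^{\aleph_0}$ of them: index~1 normalized and
unimodular of finite covolume; index~1 normalized and nonunimodular; and
those with no index~1 normalized tree.
\end{enumerate}
\end{theorem}

An action of a group $H$ on a tree is \emph{locally cobounded} if there is
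an $R$ such that, for each vertex $v$, the fixed set of the stabilizer $H_v$
lies within distance $R$ of the orbit $Hv$. Cobounded actions have this
property. So does the action of $\Isom T$ on any index~1 normalized tree,
with $R=0$.

\begin{theorem}[Existence and nonexistence of maximal overgroups]
\label{ThmExist}\quad
\begin{enumerate}
\item Suppose that a uniform subgroup $H<\QI(\tau)$ is quasiconjugate to a
locally cobounded action on a branching tree. Then $H$ lies in a maximal
uniform subgroup whose tree can be taken index~1 normalized.
\item There is an infinite cyclic uniform subgroup of $\QI(\tau)$ which lies
in no maximal uniform subgroup.
\item There is also such a subgroup which, instead of being cyclic, acts on
a branching tree with finite stabilizers and finite covolume.
\end{enumerate}
\end{theorem}

Thus the hypothesis ``cobounded'' in \cite[Theorem 2(1)]{MSW:Max} can be
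weakened, but it cannot be replaced by finite generation or by finite
covolume. We do not give an intrinsic necessary and sufficient condition for
a subgroup to lie in a maximal one. The paper ends with a related example,
which answers the question following Theorem~7 of \cite{MSW:QT} about
quasisimilarity actions on the $n$-adic numbers.

The closest earlier results are those of \cite{MSW:QT,MSW:Max}. (The
preprint of \cite{MSW:Max} quotes the rigidity theorem without the word
``cobounded'', but applies it only in that case. The theorem published in
\cite{MSW:QT} has the hypothesis.) Button \cite{Button} treats noncobounded
quasi-actions with coarsely connected orbits by restricting them to an
orbit, which discards the rest of the tree. Chen, Poulin, Tao and Tserunyan
\cite{CPTT} prove a Borel counterpart of Theorem~\ref{ThmRigidity}(1), by a
construction that is allowed to break symmetry. Convergence groups on the
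Cantor set which are cocompact on triples were characterized by Carette and
Dreesen \cite{CD}.

Several ingredients are borrowed. The passage from a quasi-action to a graph
is a version of the quasi-edge construction of \cite{MSW:QT}. Choosing
minimal cuts and uncrossing them goes back to Dunwoody \cite{Dunwoody}; see
also \cite{DK,CK}. What is added here is an energy with long range
interactions, together with a margin proportional to that energy, which
gives uniform control when there are infinitely many orbits. Edge-indexed
graphs come from \cite{Bass}, and collapses, blowups and subcovers are used
as in \cite{MSW:Max}. The arguments of \S\ref{SecInvariant} are related to
the rigidity theorems of \cite{BL,Forester} and \cite{MSW:Max}.

\section{Preliminaries}

\subsection{Quasi-isometries and models}\label{SecModels}

A \emph{quasi-action} of $G$ on $X$ assigns to each $g\in G$ a $K,C$
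quasi-isometry $x\mapsto g\cdot x$, with $K,C$ fixed, so that the laws of an
action hold up to a uniformly bounded error. A \emph{quasiconjugacy} is a
quasi-isometry which is equivariant up to a uniformly bounded error.

Three distinct ends of a tree have a \emph{median}, the vertex common to the
three lines joining them. By the Morse lemma, a $K,C$ quasi-isometry between
trees induces a homeomorphism of their spaces of ends, and it preserves
lines and medians up to an error depending only on $K,C$. Every vertex of a
branching tree is a median. So, writing $\Omega=\bdy\tau$, we may regard
$\QI(\tau)$ as a subgroup of $\Homeo(\Omega)$, and each uniform subgroup
quasi-acts on $\tau$.

A \emph{model} is a branching tree $T$ with an identification $\bdy
T=\Omega$ induced by a quasi-isometry $T\to\tau$. Then $\Isom T$ is a
uniform subgroup of $\QI(\tau)$. The model is \emph{$H$-invariant} if
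$H<\Isom T$. Given two models $T,T'$, choose for each vertex of $T$ a triple
with that median, and send the vertex to the median of the same triple in
$T'$. This \emph{comparison map} is a quasi-isometry, and it is a
quasiconjugacy for any group leaving both models invariant.

\subsection{Nested families}

Two subsets $A,B$ of a set \emph{cross} if the four \emph{corners} $A\cap
B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are nonempty. A \emph{nested
family} is a collection of proper nonempty subsets, closed under
complementation, no two of which cross.

An oriented edge $e$ of a model $T$ has a \emph{half-space}
$\Omega(e)\subset\Omega$, the set of ends towards which $e$ points. Distinct
oriented edges have distinct half-spaces. The half-spaces form a nested
family of clopen sets, whose stabilizer in $\Homeo(\Omega)$ is $\Isom T$.

Conversely, let $\N$ be a nested family of subsets of $V$ such that any two
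points are separated by finitely many members. Then $\N$ is the set of
oriented edges of a \emph{dual tree}, and there is a map $f$ from $V$ to its
vertices such that the edge $A$ points towards $f(x)$ exactly when $x\in A$.
The construction is equivariant under permutations of $V$ preserving $\N$
\cite[\S II.1]{DD}.

\subsection{Edge-indexed graphs}\label{SecGraphs}

A graph has vertices, oriented edges, an origin map $o$, and an involution
$e\mapsto\bar e$. We allow $e=\bar e$, rather than subdividing inverted
edges as in \cite{MSW:Max}. An \emph{edge-indexed graph} $\Gamma$ is a
connected graph with a positive integer $I(e)$ on each oriented edge. The
\emph{total index} of a vertex $a$ is $\sum_{o(e)=a}I(e)$. Except for the
graphs $\Gamma/F$ below, total indices are always at least $3$ and bounded
above. Trees carry the index $I=1$.

A \emph{covering map} $\mu\from\Gamma\to\Gamma'$ is a surjective morphism of
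graphs such that
$$I(e')=\sum_{o(e)=a,\ \mu(e)=e'}I(e)\qquad\text{whenever }o(e')=\mu(a).$$
It is a \emph{proper subcover} if it is not injective. For $H<\Isom T$, the
quotient $T/H$ is indexed by $I(He)=|H_{o(e)}\cdot e|$, and $T\to T/H$ is a
covering map.

Every $\Gamma$ has a universal cover $p\from T\to\Gamma$ by a tree, with
deck group $D(\Gamma)=\{g\in\Isom T\mid pg=p\}$; see \cite{Bass} or
\cite{MSW:Max}. Extending maps one sphere at a time shows that the
universal cover is unique, and that $D(\Gamma)$ is transitive on each fiber
of vertices or of oriented edges. We record three consequences.
\begin{itemize}
\item[(a)] Call distinct oriented edges $e,e'$ of $T$ \emph{partners} if
they have the same origin and the same image. Then there is an involution in
$D(\Gamma)$, called a \emph{swap}, which exchanges the half-trees beyond $e$
and $e'$ and fixes the rest of $T$ pointwise.
\item[(b)] $D(\Gamma)=\Isom T$ if and only if $\Gamma$ has no proper
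subcover. Indeed, a proper subcover enlarges the fibers and hence the deck
group, and in the other direction $\Gamma$ covers $T/\Isom T$.
\item[(c)] An oriented edge of $T/\Isom T$ is determined by its origin and
terminus, since identifying all edges with the same origin and terminus is a
covering map. In particular every loop satisfies $e=\bar e$.
\end{itemize}

Let $\Gamma$ be admissible, and let $F$ be the forest made of all its
vertices and slack edges. Collapsing the components of $F$ gives an
edge-indexed graph $\Gamma/F$, whose total indices may be infinite. An
admissible graph $\Gamma'$, with forest $F'$, is a \emph{rearrangement} of
$\Gamma$ if there are an isomorphism $\Gamma/F\cong\Gamma'/F'$ and a
constant $L$ with the following property. Each component of $F$ has an $L,L$
quasi-isometry to the corresponding component of $F'$, which takes the
origin of each thick edge to within $L$ of the origin of the corresponding
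thick edge. This is an equivalence relation.

If $\Gamma$ is index~1 normalized, a rearrangement replaces each vertex by a
finite tree of slack edges, and we call it a \emph{blowup}. Suppose the
total indices of $\Gamma$ are at most $d$. Summing total indices over one of
these finite trees shows that it has at most $d-2$ vertices, each of total
index at most $d$. So every such replacement which keeps the total indices
$\ge3$ is a blowup.

\section{Straightening quasi-actions}

In this section we prove Theorem~\ref{ThmRigidity}. Let $X$ be a connected
graph of valence at most $\Delta\ge2$ which is $K,C$ quasi-isometric to a
tree; we identify $X$ with its vertex set. All constants below depend only
on $\Delta,K,C$. By the Morse lemma there is an integer $b$ such that
\begin{equation}\label{EqBottle}
\text{if $z$ lies on a geodesic from $x$ to $y$, every path from $x$ to $y$
meets $B(z,b)$.}
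\end{equation}
This is the bottleneck property of \cite{Manning}.

\subsection{The energy of a cut}

For $A\subset X$, let $\delta A$ be the set of edges joining $A$ to $A^c$,
and let $\bdy A$ be the set of their endpoints. Put $\lambda=3\Delta$. For
disjoint sets $P,Q$ define
$$w(P,Q)=\sum_{x\in P,\ y\in Q}\lambda^{-d(x,y)},\qquad E(A)=w(A,A^c).$$
We call $E(A)$ the \emph{energy} of $A$. For each $z$ we have $\sum_{y\ne
z}\lambda^{-d(z,y)}\le 1/2$. A geodesic from $A$ to $A^c$ uses an edge of
$\delta A$, and therefore
\begin{equation}\label{EqEnergy}
|\delta A|/\lambda\le E(A)\le (3/2)^2|\delta A|/\lambda\le|\delta A|.
\end{equation}
Expanding each term over the four corners gives, for sets of finite energy,
\begin{equation}\label{EqSub}
E(A\cap B)+E(A^c\cap B^c)=E(A)+E(B)-2w(A\cap B^c,A^c\cap B).
\end{equation}
Say that $A$ is \emph{tight} if $A$ and $A^c$ are nonempty and connected.

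\begin{lemma}\label{LemTighten}
If $E(A)<\infty$, $s\in A$ and $t\notin A$, there is a tight set $A'$ with
$s\in A'$, $t\notin A'$, $\delta A'\subset\delta A$ and $E(A')\le E(A)$.
\end{lemma}

\begin{proof}
Let $A_1$ be the component of $A$ containing $s$, and let $A_2=A-A_1$. A
geodesic from $x\in A_2$ to $y\in A_1$ passes through some $z\in A^c$, and
then $\lambda^{-d(x,y)}=\lambda^{-d(x,z)}\lambda^{-d(z,y)}$. Summing gives
$w(A_2,A_1)\le w(A_2,A^c)/2$. Hence
$$E(A_1)=E(A)-w(A_2,A^c)+w(A_2,A_1)\le E(A),$$
and $\delta A_1\subset\delta A$. Apply the same step to $A_1^c$ and $t$, and
let $A'$ be the complement of the resulting component. It is connected,
because every component of $A_1^c$ is adjacent to $A_1$.
\end{proof}

Put $n=\Delta^{b+2}$. By a \emph{cut} we mean a tight set of energy at most
$n$. Set
$$\rho=(2b+3)\lambda n+2,\qquad \epsilon=\lambda^{-\rho},\qquad
R=2\rho/\epsilon.$$

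\begin{lemma}\label{LemCuts}
Every cut $A$ has $\diam\bdy A\le\rho$. If cuts $A,B$ cross, then $\bdy A$
and $\bdy B$ are at Hausdorff distance at most $2\rho$, and any two opposite
corners $P,Q$ satisfy
\begin{equation}\label{EqStrict}
E(P)+E(Q)\le E(A)+E(B)-2\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Take $x,y\in A\cap\bdy A$. They are joined by a path in $A$, and also by a
path whose interior vertices lie in $A^c$. By \eqref{EqBottle}, for every
$z$ on a geodesic from $x$ to $y$ the ball $B(z,b+1)$ meets both $A$ and
$A^c$, so it contains an edge of $\delta A$. Spacing the points $z$ at
distance $2b+3$ gives $d(x,y)\le(2b+3)|\delta A|$. The first claim now
follows from \eqref{EqEnergy}.

Suppose $A,B$ cross. Each of the connected sets $B,B^c$ contains an edge of
$\delta A$, so every corner meets $\bdy A$. Any two corners therefore
contain vertices at distance at most $\rho$, and \eqref{EqSub} gives
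\eqref{EqStrict}. By symmetry $\bdy B$ meets both $A$ and $A^c$. A geodesic
between two such points has length at most $\rho$ and meets $\bdy A$, which
gives the bound on the Hausdorff distance.
\end{proof}

\subsection{Optimal cuts}

A cut $A$ is \emph{robust} for the ordered pair $(s,t)$ if
$$s\in A,\qquad t\notin A,\qquad d(\{s,t\},\bdy A)\ge R\cdot E(A).$$
It is \emph{optimal} for $(s,t)$ if it has least energy among the robust
cuts for $(s,t)$. By Lemma~\ref{LemCuts} only finitely many cuts separate
$s$ from $t$. So an optimal cut exists whenever a robust one does.

\begin{lemma}\label{LemOptimal}
No two optimal cuts cross.
\end{lemma}

\begin{proof}
Suppose $A$ is optimal for $(s,t)$, $B$ is optimal for $(u,v)$, and they
cross. We claim that a corner $P$ containing $s$ or $t$ has
$E(P)>E(A)-\epsilon$. If not, note that $P$ contains only one of $s,t$, and
apply Lemma~\ref{LemTighten} to $P$ or to $P^c$. We get a cut $A'$
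containing $s$ but not $t$, with $E(A')\le E(A)-\epsilon$ and $\bdy
A'\subset\bdy A\cup\bdy B$. By Lemma~\ref{LemCuts},
$$d(\{s,t\},\bdy A')\ge R\,E(A)-2\rho=R\,(E(A)-\epsilon)\ge R\,E(A').$$
So $A'$ is robust, contradicting the optimality of $A$. In the same way, a
corner containing $u$ or $v$ has energy greater than $E(B)-\epsilon$.

By \eqref{EqStrict}, a corner containing $s$ or $t$ is never opposite a
corner containing $u$ or $v$. If $s,t$ were on the same side of $B$, the two
corners opposite theirs would cover the other side of $B$, which contains
$u$ or $v$. Hence $s,t$ lie in opposite corners. Likewise $u,v$ lie in
opposite corners, and these must be the remaining two. The energies of the
four corners then add up to more than $2E(A)+2E(B)-4\epsilon$, contradicting
\eqref{EqStrict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRigidity}(1)]
The optimal cuts form a nested family $\N$ which is invariant under all
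automorphisms of $X$. By Lemma~\ref{LemCuts} there is a constant $m$ such
that each edge lies in $\delta A$ for at most $m$ cuts $A$. So $\N$ has a
dual tree $T$, and the equivariant map $f\from X\to T$ is $m$-Lipschitz.

Fix an integer $\ell\ge2(Rn+b+2)$. Suppose $d(s,t)=\ell$, and let $z$ be a
vertex nearest the midpoint of a geodesic from $s$ to $t$. By
\eqref{EqBottle}, the component of $X-B(z,b)$ containing $s$ misses $t$. Its
coboundary has at most $n$ edges, all in $B(z,b+1)$. By \eqref{EqEnergy} and
Lemma~\ref{LemTighten} there is a cut containing $s$ but not $t$ whose
boundary is in $B(z,b+1)$. This cut is robust, so $(s,t)$ has an optimal
cut.

Now divide a geodesic from $x$ to $y$ into $\lfloor d(x,y)/\ell\rfloor$
segments of length $\ell$ and a remainder. For each segment take an optimal
cut $A$ for its endpoints. The set $\bdy A$ meets the segment, has diameter
at most $\rho$, and stays at distance at least $R/\lambda>\rho$ from both
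endpoints. Thus $\bdy A$ meets the geodesic only in the interior of that
segment. These cuts are therefore distinct and each separates $x$ from $y$,
so
$$d(x,y)/\ell-1\le d(fx,fy)\le m\,d(x,y).$$

Every edge of $T$ lies between $fx$ and $fy$ for some adjacent vertices
$x,y$. Hence $f(X)$ is $m$-dense. For the edges of $T$ at a given vertex,
the corresponding points $x$ lie in a set of diameter at most $\ell(2m+1)$.
This bounds the valence of $T$.
\end{proof}

\subsection{From a quasi-action to a graph}

\begin{proof}[Proof of Theorem~\ref{ThmRigidity}(2)]
We may assume that $G$ quasi-acts on $\tau$, so that it acts on $\Omega$.
Each vertex $v$ of $\tau$ partitions $\Omega$ into three half-spaces; call
this partition $P_v$. Let $V=\{gP_v\mid g\in G,\ v\in\tau\}$. A
\emph{transversal} of $P\in V$ is a triple with one point in each part.
Every transversal of $P_v$ has median $v$. So there is a constant $c$ such
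that every transversal of $gP_v$ has median within $c$ of $g\cdot v$.

Let $\pi(P)$ be the median of a chosen transversal of $P$. Then
$\pi(P_v)=v$, and $\pi\from V\to\tau$ is equivariant up to a bounded error.
Two ends in different parts of $P$ belong to a transversal, so the line
joining them meets $B(\pi(P),2c)$. Thus $P$ is coarser than the partition of
$\Omega$ given by the components of the complement of that ball. It follows
that the fibers of $\pi$ have bounded cardinality.

Make $V$ into a graph $X$ by joining distinct $P,Q$ when
$d(\pi(gP),\pi(gQ))\le1$ for some $g\in G$. Then $G$ acts on $X$. Adjacent
vertices have images at bounded distance, so $X$ has bounded valence. Taking
$g=1$ shows that $d_X(P,Q)\le d(\pi(P),\pi(Q))+1$. Hence $X$ is connected
and $\pi$ is a quasiconjugacy.

Part (1) gives a quasiconjugate action on a bounded valence tree. That tree
is quasi-isometric to $\tau$, so each of its points is uniformly close to a
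median of three ends. Pass to the union of its lines and erase the vertices
of valence~$2$. The result is a branching tree with a quasiconjugate action.
\end{proof}

In particular, \emph{every uniform subgroup of $\QI(\tau)$ has an invariant
model.} So a model $T$ is maximally symmetric if and only if $\Isom
T'=\Isom T$ for every $\Isom T$-invariant model $T'$.

\section{Characterizing maximally symmetric trees}

\subsection{Collapsing edges}

If $H<\Isom T$ preserves a set of edges whose components have bounded
diameter, collapsing those components gives another $H$-invariant model. We
will use the following observation, which comes from (c) of
\S\ref{SecGraphs}.
\begin{itemize}
\item[$(*)$] If $e$ is an edge of $T/\Isom T$ with $I(e)=1$, then the
components of its preimage in $T$ are stars with $I(\bar e)$ edges. Each
vertex over $o(e)$ meets exactly one edge of this preimage.
\end{itemize}

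\begin{lemma}\label{LemAdmissible}
If $T$ is maximally symmetric then $\Gamma=T/\Isom T$ is admissible.
\end{lemma}

\begin{proof}
Let $G=\Isom T$. Suppose an edge is neither thick nor slack. Orient it as
$e$ so that $I(e)=1$, and either $I(\bar e)\ge2$ or $e=\bar e$. Collapse the
stars of $(*)$ to get a $G$-invariant model $T_1$. Each star contains two
distinct vertices $v_1$ and $v_2=gv_1$ over $o(e)$, where $g\in G$. Let
$f_1$ be an edge with origin $v_1$ which is not in the star, and let
$f_2=gf_1$. In $T_1$ these edges have the same origin, so there is a swap
$\sigma\in\Isom T_1$ exchanging them.

Let $A_i$ be the half-space of $T$ given by the edge of the star which
points to $v_i$. Then $A_1,A_2$ are disjoint, and $A_i=\Omega(f_i)\sqcup
W_i$ with $W_i\ne\emptyset$. The set $\sigma A_1=\Omega(f_2)\cup W_1$
crosses $A_1$. Hence $\sigma\notin G$, a contradiction.

Suppose next that $\Gamma$ has an embedded cycle of slack edges. Collapse
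the lifts of all but one edge of the cycle; the components collapsed are
paths of bounded length. We get a $G$-invariant model $T_1$ such that
$T_1/G$ has a loop with $e\ne\bar e$. By (c), $\Isom T_1\ne G$, again a
contradiction.
\end{proof}

\subsection{Invariant models}\label{SecInvariant}

Throughout this subsection $\Gamma$ is admissible, its universal cover $T$
is a model, and $G=D(\Gamma)$. An edge of $T$, or its half-space, is called
thick or slack according to its image in $\Gamma$.

Let $e$ be a thick edge of $T$. Choose swaps $\sigma,\sigma'$ exchanging
$e$ and $\bar e$, respectively, with partners. The translates of $e$ under
$\langle\sigma,\sigma'\rangle$ form a line $L_e$, the axis of
$\sigma\sigma'$. At each vertex of $L_e$, the two outgoing edges of $L_e$
are partners.

\begin{lemma}\label{LemNested}
Let $\cS$ be a $G$-invariant nested family of clopen subsets of $\Omega$,
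and let $S\in\cS$.
\begin{enumerate}
\item If $e,e'$ are partners, $\Omega(e)\subset S$ and $\Omega(e')\subset
S^c$, then $S=\Omega(e)$ or $S^c=\Omega(e')$.
\item $S$ crosses no thick half-space.
\item If $e$ is thick and $S$ separates the two ends of $L_e$, then
$\Omega(e)\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ swap $e$ and $e'$. The corners of $S$ and $\sigma S$ are
$\Omega(e)$, $\Omega(e')$, $S-\Omega(e)$ and $S^c-\Omega(e')$. One of them
must be empty.

(2) Being clopen, $S$ crosses only finitely many half-spaces. If it crosses
a thick one, choose such an $\Omega(e)$ which is minimal under inclusion.
Let $e'$ be a partner of $\bar e$, and let $\sigma$ swap them. Since
$\Omega(e')\subsetneq\Omega(e)$, the set $S$ does not cross $\Omega(e')$.
Both $S$ and $S^c$ meet $\Omega(\bar e)$, which is disjoint from
$\Omega(e')$, so one of them misses $\Omega(e')$. We may assume it is $S$.

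Then $S$ meets $\Omega(e)-\Omega(e')$, on which $\sigma$ is the identity, so
$S\cap\sigma S\ne\emptyset$. Also $\sigma S$ misses $\Omega(\bar e)$. Hence
$S-\sigma S$ and $S^c-\sigma S$ are nonempty, and so is $\sigma
S-S=\sigma(S-\sigma S)$. Thus $S$ crosses $\sigma S$, a contradiction.

(3) List the edges $e_i$, $i\in\Z$, of $L_e$ in order, oriented towards the
end which lies in $S$. By (2), each $\Omega(e_i)$ contains $S$ or is
contained in $S$. As $S$ is clopen, it contains $\Omega(e_i)$ for large $i$
but not for very negative $i$. So $\Omega(e_{i+1})\subset
S\subset\Omega(e_i)$ for some $i$. Applying (1) to the partners
$e_{i+1},\bar e_i$ shows that $S$ is $\Omega(e_{i+1})$ or $\Omega(e_i)$.
Each of these is a translate of $\Omega(e)$ or of its complement.
\end{proof}

A \emph{slack component} of $T$ is a component of the preimage of the forest
$F$. It maps isomorphically onto a component of $F$, so its stabilizer in
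$G$ fixes it pointwise. Collapsing the slack components gives the universal
cover $\bar T$ of $\Gamma/F$. Each deck transformation of $\bar T$ lifts
uniquely to one of $T$, so
\begin{equation}\label{EqDeck}
D(\Gamma)=D(\Gamma/F).
\end{equation}

\begin{proposition}\label{PropModels}
If $T'$ is a $G$-invariant model, then $T'/G$ is a rearrangement of $\Gamma$
and $D(T'/G)=G$. Every rearrangement of $\Gamma$ arises in this way.
\end{proposition}

\begin{proof}
The half-spaces of $T'$ separate the points of $\Omega$. By
Lemma~\ref{LemNested}(3) they include all thick half-spaces of $T$. Collapse
all the other edges of $T'$. A tree is determined by the inclusion order on
its half-trees, so the result is equivariantly isomorphic to $\bar T$. For a
vertex $c$ of $\bar T$, let $C\subset T$ and $C'\subset T'$ be its
preimages.

We claim that $G_c$ fixes $C'$ pointwise. Let $S$ be the half-space of an
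edge of $C'$; it is not a thick half-space. The space $\Omega$ is the
disjoint union of the set of ends of $C$ and the sets $\Omega(e)$, where $e$
runs over the thick edges leaving $C$. Each such $\Omega(e)$ lies in $S$ or
in $S^c$, and by Lemma~\ref{LemNested}(1) partners lie on the same side. An
element of $G_c$ fixes the ends of $C$, and takes each $e$ to itself or to a
partner. So it preserves $S$, which proves the claim.

Consequently $\Gamma'=T'/G$ is obtained from $\Gamma/F$ by replacing each
vertex with a tree of slack edges, a copy of the appropriate $C'$. Thus
$\Gamma'$ is admissible and $\Gamma'/F'=\Gamma/F$. By \eqref{EqDeck},
$D(\Gamma')=G$.

It remains to compare the metrics. Let $f\from T\to T'$ be the comparison
map. The median of a triple lies in $C$ exactly when no thick edge $e$
leaving $C$ has two points of the triple in $\Omega(e)$. The same criterion
applies to $C'$. So $f$ takes the vertices of $C$ into $C'$, and the
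comparison map in the other direction takes those of $C'$ into $C$. These
restrictions are quasi-isometries with constants independent of $c$. Given a
thick edge $e$, choose a line through each of its endpoints, neither
containing $e$. The corresponding lines of $T'$ both pass uniformly near
$f(o(e))$, and they lie on opposite sides of the edge corresponding to $e$.
So that edge is uniformly near $f(o(e))$, and $\Gamma'$ is a rearrangement.

Conversely, let $\Gamma'$ be a rearrangement, with universal cover $T'$.
Collapsing slack components takes both $T$ and $T'$ to $\bar T$, and
\eqref{EqDeck} identifies $D(\Gamma')$ with $G$. The given quasi-isometries
lift to the slack components and define an equivariant map from the vertices
of $T$ to $T'$. It takes adjacent vertices to uniformly close points. Their
coarse inverses lift in the same way and provide a coarse inverse for it.
This quasi-isometry makes $T'$ a $G$-invariant model.
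\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmChar}, (1) is equivalent to (2)]
By Lemma~\ref{LemAdmissible} we may assume that $\Gamma=T/\Isom T$ is
admissible. Put $G=\Isom T$. By Proposition~\ref{PropModels} and (b), a
$G$-invariant model $T'$ has $\Isom T'=G$ exactly when the rearrangement
$T'/G$ has no proper subcover, and all rearrangements occur.
\end{proof}

\subsection{Index 1 normalized trees}

Now let $T$ be an index~1 normalized model and let $G=\Isom T$.

\begin{lemma}\label{LemRefine}
Let $\cS$ be a nested family of clopen sets which contains all half-spaces
of $T$. Then $\cS$ is the family of half-spaces of a model.
\end{lemma}

\begin{proof}
Suppose $S\in\cS$ is not a half-space of $T$. Every edge of $T$ has exactly
one side meeting both $S$ and $S^c$; orient the edge towards that side. No
vertex has two outgoing edges. There is no infinite directed ray, since $S$
is clopen. So all edges point towards one vertex $v$, and $S$ is a union of
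half-spaces of edges leaving $v$. The members of $\cS$ assigned to $v$ in
this way are nested, so they are the edges of a finite tree of bounded size
by which $v$ can be replaced. Making this replacement at every vertex gives
the model.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
A $G$-invariant model $T'$ covers a blowup of $T/G$. Its vertex stabilizers
in $G$ are those of $T$, so $G\to\Isom T'$ is continuous and proper. Every
thick edge of $T'$ lies on an axis, and every slack edge separates two thick
edges. So $T'$ has no proper invariant subtree, and (3) gives $\Isom T'=G$.
\end{proof}

\begin{proof}[Proof that (1) implies (3)]
Let $T'$ be as in (3), subdivided so that there are no inversions. By
properness, elements which are hyperbolic on $T$ are hyperbolic on $T'$.
Hence $T'$ is a union of axes. The vertex stabilizers of $T$ are compact, so
each fixes a vertex of $T'$. This gives an equivariant map $\psi\from T\to
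T'$ taking vertices to vertices and edges to geodesics, possibly constant.
Its image is an invariant subtree, so $\psi$ is onto.

We show that $\psi$ is proper. Let $v'$ be a vertex of $T'$. The compact
group $G_{v'}$ fixes a point $u\in T$. If $v'\in\psi(e)$, the pointwise
stabilizer $G_e$ fixes $v'$. So it fixes $u$, and the edge path from $e$ to
$u$. Consider two consecutive edges of this path, oriented away from their
common vertex. They are partners, for otherwise a swap of the second edge
with one of its partners would lie in $G_e$. Hence $e$ is a translate of an
edge containing $u$, and such edges $e$ lie in finitely many orbits. By
properness of the action, each orbit has only finitely many edges with
$v'\in\psi(e)$.

So $\psi$ induces a continuous equivariant surjection
$\bdy\psi\from\Omega\to\bdy T'$. The preimages of the half-spaces of $T'$
form a $G$-invariant nested family $\cS$ of clopen sets. For each edge $e$
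the two ends of $L_e$ have distinct images, since $L_e$ is an axis. By
Lemma~\ref{LemNested}(3), $\cS$ contains every half-space of $T$. Therefore
$\bdy\psi$ is a homeomorphism, and by Lemma~\ref{LemRefine} the family $\cS$
defines a $G$-invariant model $T''$. The group $\Isom T'$ acts faithfully on
$\bdy T'$ and preserves $\cS$. Thus $G<\Isom T'<\Isom T''$, and $\Isom
T''=G$ by (1).
\end{proof}

A subgroup of $\Homeo(\Omega)$, not necessarily discrete, is a
\emph{convergence group} if each sequence in it has a subsequence which
either converges uniformly to a homeomorphism, or converges to a constant
locally uniformly on the complement of a point. The isometry group of a
model is a convergence group, so (4) implies (1).

For the converse we use Sageev's construction \cite{Sageev} and the
following theorem of Dicks and Dunwoody \cite[Theorem II.2.20]{DD}. Let a
group act on a connected graph, and let $k\ge1$. Then the Boolean ring
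generated by the vertex sets $A$ with $|\delta A|\le k$ has an invariant
generating set whose members have finite coboundary and do not cross.

\begin{proof}[Proof that (1) implies (4)]
Let $\G>G$ be a convergence group, and let $e,e'$ be edges of $T$. Let $\W$
consist of the $\G$-translates of $\Omega(e)$, $\Omega(e')$ and their
complements. Given a sequence of distinct members of $\W$, the convergence
property gives a subsequence along which either the sets or their
complements shrink to a point. Hence each member of $\W$ crosses only
finitely many others.

An \emph{orientation} is a subset of $\W$ which contains exactly one set
from each complementary pair, and does not contain two disjoint sets. A
triple $t$ of distinct points gives the orientation $\omega_t=\{S:|S\cap
t|\ge2\}$. By the shrinking property, any two of these differ on finitely
many pairs. Let $Y$ be the graph whose vertices are the orientations
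differing from the $\omega_t$ on finitely many pairs, two vertices being
adjacent if they differ on one pair. The group $\G$ acts on $Y$. Any two
vertices are joined by a path which changes only the pairs on which they
differ: at each step, reverse a minimal set of the difference.

For $S\in\W$ let $\hat S$ be the set of vertices containing $S$. An edge of
$\delta\hat S$ is determined by its choices on the sets crossing $S$, so
$\delta\hat S$ is finite. Conversely, suppose $A\subset Y$ has finite
coboundary. Two vertices which agree on the pairs changed by the edges of
$\delta A$ lie on the same side of $A$. So $A$ is a finite Boolean
combination of sets $\hat S$. The rule
$$A\mapsto\{\xi\in\Omega\mid\omega_t\in A\text{ for all triples $t$
sufficiently near }\xi\}$$
takes $\hat S$ to $S$. It therefore defines an equivariant Boolean
homomorphism from the sets of finite coboundary to the clopen subsets of
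$\Omega$.

Apply the Dicks--Dunwoody theorem with $k$ large, and take images under this
homomorphism. After adding complements and discarding $\emptyset$ and
$\Omega$, we have a $\G$-invariant nested family $\cS$ which generates a
Boolean algebra containing $\Omega(e)$ and $\Omega(e')$. Since $\Omega(e)$
separates the ends of $L_e$, so does some member of $\cS$, and likewise for
$e'$. By Lemma~\ref{LemNested}(3), $\cS$ contains $\Omega(e)$ and
$\Omega(e')$.

As $e,e'$ were arbitrary, the $\G$-translates of all half-spaces of $T$ form
a nested family. By Lemma~\ref{LemRefine}, $\G$ has an invariant model. So
$\G$ is uniform, and $\G=G$ by (1).
\end{proof}

\section{Pumping up a uniform subgroup}

In this section we prove Theorem~\ref{ThmExist}. The algorithm of
\cite{MSW:Max} depends on the finiteness of the quotient graph. We replace
it by two applications of Zorn's lemma.

\subsection{Locally cobounded groups}

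\begin{proof}[Proof of Theorem~\ref{ThmExist}(1)]
Let $H$ act locally coboundedly on a model $T$, with constant $R$, and let
$M$ bound the number of vertices in a ball of radius $R$. Consider an
$H$-invariant set of edges all of whose components are finite. We claim that
each component $C$ has diameter at most $2M+1$.

The stabilizer of $C$ fixes its center $z$. Let $x$ be a vertex of $C$
nearest to $z$. For each vertex $u\in C$, the group $H_u$ fixes the segment
from $u$ to $z$, so it fixes $x$. Hence $Hu$ meets $B(x,R)$, and at most $M$
orbits meet $C$. Two vertices of $C$ in the same orbit are related by the
stabilizer of $C$, so they are equidistant from $z$. The claim follows.

By the claim and Zorn's lemma, there is a maximal $H$-invariant set of edges
with finite components. Collapse it to get an $H$-invariant model $T_1$. If
$T_1/\Isom T_1$ had an edge of index~$1$, then by $(*)$ we could add all its
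lifts to our set, and the components would remain finite. So $T_1$ is
index~1 normalized.

Put $G_1=\Isom T_1$. Any uniform subgroup containing $G_1$ has an invariant
model $T'$, and by Proposition~\ref{PropModels} the graph $T'/G_1$ is a
blowup of $T_1/G_1$. The collapse $T'\to T_1$ has fibers of size bounded in
terms of the valence of $T_1$ alone. Thus all uniform subgroups containing
$G_1$ consist of $K,C$ quasi-isometries of $T_1$, for one pair $K,C$. The
union of a chain of them is uniform, so there is a maximal one, $G=\Isom
T'$.

An edge of $T'$ which is slack for $G$ is slack for $G_1$. So the components
of the slack forest of the admissible graph $T'/G$ have bounded size.
Collapsing them gives an index~1 normalized rearrangement. By
Proposition~\ref{PropModels} and maximality, $G$ is the isometry group of
its universal cover.
\end{proof}

\subsection{Groups with no maximal overgroup}

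Choose $q_1=3$ and $q_2,q_3,\ldots\in\{2,3\}$ so that the ratio of the
number of $3$'s to the number of $2$'s among the first $n$ terms tends to an
irrational number $\theta$. Put $N_n=q_1\cdots q_n$ and $N_0=1$. Comparing
$2$-adic and $3$-adic valuations shows:
\begin{itemize}
\item[$(**)$] There are no integer $r\ge2$ and sequence $n_k$ such that the
numbers $r^k/N_{n_k}$, $k\ge1$, lie in a finite set.
\end{itemize}

We need one further remark. Suppose $H$ leaves the models $T,T'$ invariant,
and the comparison map takes $x\in T$ to within a fixed distance of $x'\in
T'$. Each of $H_x,H_{x'}$ moves the other vertex a bounded amount. So
$H_x\cap H_{x'}$ has bounded index in both groups.

\begin{proof}[Proof of Theorem~\ref{ThmExist}(2)]
Let $T$ be the rooted tree whose $n$th level is $\Z/N_n$, with edges given
by reduction. It is branching. Let $g$ add $1$ on every level, and let
$H=\langle g\rangle$. Every orbit of $H$ on $\Omega$ is dense. Suppose that
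$H$ lies in a maximal uniform subgroup. That subgroup is $\Isom T'$ for some
model $T'$, and $T'/\Isom T'$ is admissible.

The group $H$ has bounded orbits in $T'$, so it fixes a point $z$. The
vertices at a given distance from $z$ determine a clopen partition of
$\Omega$, so $H$ permutes them transitively. Let $x_0,x_1,\ldots$ be a ray
leading away from $z$. For $m\ge1$, the edges from $x_m$ to its neighbors
other than $x_{m-1}$ form one orbit of $H_{x_m}$. So the edge from $x_m$ to
$x_{m+1}$ has index at least $2$, and by admissibility it is thick. The edge
from $x_{m+1}$ to $x_m$ then has a partner. Hence $x_m$ and $x_{m+2}$ lie in
the same orbit of $\Isom T'$, and they have the same valence.

It follows that $[H:H_{x_{m+2}}]=r\,[H:H_{x_m}]$ for all $m\ge1$, with a
fixed integer $r\ge4$. The stabilizer of a vertex on level $n$ of $T$ has
index $N_n$. By the remark above, this contradicts $(**)$.
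\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExist}(3)]
Let $P_n<\Q/\Z$ be the subgroup of order $N_n$, and let $P=\bigcup P_n$.
Consider the ray of groups with vertex groups $\Z/3,P_1,P_2,\ldots$ and edge
groups $P_0,P_1,P_2,\ldots$. Its fundamental group $H=\Z/3*P$ acts
faithfully on the Bass-Serre tree $T$, which is branching. The stabilizers
are finite, and the covolume $1/3+\sum_{n\ge1}1/N_n$ is finite.

Let $v_0,v_1,\ldots$ be the standard lift of the ray, with end $\xi$, and
let $B$ be the half-space of the edge from $v_1$ to $v_0$. The group $P$
fixes $\xi$. For $n\ge1$ the group $P_n$ is transitive on the neighbors of
$v_n$ other than $v_{n+1}$. So the $P$-translates of $B$ cover
$\Omega-\{\xi\}$.

Suppose again that $H<\Isom T'$ with $T'/\Isom T'$ admissible. Choose a ray
$x_0,x_1,\ldots$ in $T'$ converging to $\xi$, such that $B$ lies in the
half-space of the edge from $x_1$ to $x_0$. Let $m\ge1$, and let $y\ne
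x_{m+1}$ be a neighbor of $x_m$. Choose an end $\zeta$ beyond $y$, and $h\in
P$ with $h\zeta\in B$. Since $h$ has finite order and fixes $\xi$, it
preserves the horospheres about $\xi$. So $hx_m=x_m$ and $hy=x_{m-1}$.

Thus $P_{x_m}$ is transitive on the neighbors of $x_m$ other than $x_{m+1}$,
with point stabilizer $P_{x_{m-1}}$. As before, the edges of the ray are
thick, and $x_m,x_{m+2}$ have the same valence. Hence
$|P_{x_{m+2}}|=r\,|P_{x_m}|$ for a fixed integer $r\ge4$. Each $x_m$ is
uniformly close to the image of some $v_n$, and $|P_{v_n}|=N_n$. The remark
above, applied to $P$, again contradicts $(**)$.
\end{proof}

\section{Enumerating maximally symmetric trees}

\begin{proof}[Proof of Theorem~\ref{ThmClass}, parts (1) and (2)]
A maximal uniform subgroup $G$ has an invariant model $T$, and then $G=\Isom
T$. By Theorem~\ref{ThmChar}, the graph $T/G$ lies in a rearrangement class
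of the stated kind. By Proposition~\ref{PropModels} this class does not
depend on $T$, so it depends only on the conjugacy class of $G$.

If $\Gamma$ lies in such a class and $T$ is its universal cover, then
$T/\Isom T=\Gamma$ by (b), and $T$ is maximally symmetric by
Theorem~\ref{ThmChar}. So the correspondence is onto. Suppose $G=\Isom T$
and $G'=\Isom T'$ give the same class. By Proposition~\ref{PropModels} there
is a $G$-invariant model $T''$ with $T''/G\cong T'/G'$. An isometry $T''\to
T'$ induces an element of $\QI(\tau)$ which conjugates $G=\Isom T''$ to
$G'$. This proves (1).

An index~1 normalized member of the class of $\Gamma$ is isomorphic to
$\Gamma/F$. The group is cobounded exactly when $\Gamma$ is finite, and in
that case $\Gamma/F$ is a finite rearrangement of $\Gamma$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClass}, part (3)]
The graphs are countable, so there are at most $2^{\aleph_0}$ classes. We
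construct three families. Total index is constant on the fibers of a
covering map $\mu$. Since paths lift, so is the distance to any set of
vertices which is a union of fibers. The graphs below, and their
rearrangements, have no loops or multiple edges. So in each case it suffices
to show that every $\mu$ is injective on vertices.

\smallskip\noindent\emph{Unimodular examples.} Let $\Gamma$ be a ray
$a_0,a_1,\ldots$. Give the edge from $a_k$ to $a_{k+1}$ index $7$ if $k=0$
and index $2$ otherwise. Give its reverse an arbitrary index
$s_k\in\{3,4\}$. Every blowup is a ray in which $a_0$ is the only vertex of
total index greater than $6$. So $\{a_0\}$ is a fiber, and distance to $a_0$
distinguishes all vertices. The sequences $(s_k)$ give $2^{\aleph_0}$
nonisomorphic graphs.

Since $\Gamma$ is a tree, $G=D(\Gamma)$ is generated by compact subgroups,
so it is unimodular. For an edge $e$ from $v$ to $v'$, Haar measure
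satisfies $\vol(G_v)/\vol(G_{v'})=I(e)/I(\bar e)$. The volumes of the
stabilizers therefore grow geometrically along the ray, and the covolume
$\sum_k1/\vol(G_{a_k})$ is finite.

\smallskip\noindent\emph{Nonunimodular examples.} In the same ray, change
the index $7$ to $10$ and attach a triangle at $a_0$. Give its edges the
indices $10^2,10^3,10^4$ in one direction and $10^5,10^6,10^7$ in the other.
In any blowup, the vertices carrying these seven oriented edges have
distinct total indices, all at least $10$. All other total indices are at
most $6$. So each of the former vertices is a fiber. The remaining vertices
lie along the ray, except for at most one vertex adjacent to three of the
former. Distances to these fibers therefore distinguish all vertices. The
product of the ratios $I(e)/I(\bar e)$ around the triangle is not $1$, so
$D(\Gamma)$ is not unimodular.

\smallskip\noindent\emph{Examples with no index~1 normalized tree.} Choose
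integers $1\le m_1<m_2<\cdots$. Start with a ray $u_1,u_2,\ldots$ of slack
edges, and attach a further ray $A_n$ at each $u_n$. All outward edges of
$A_n$ have index $2$. Its first inward edge has index $10$. For $k\ge2$, its
$k$th inward edge has index $3$ if $m_n$ divides $k$, and index $2$
otherwise. The graph $\Gamma/F$ has a vertex of infinite total index, so the
class of $\Gamma$ has no index~1 normalized member. Different sequences
$(m_n)$ give different classes.

A rearrangement $\Gamma'$ is a tree. It consists of a slack tree $F_0$ with
rays $A'_n$ attached, where $A'_n$ is $A_n$ with some slack edges inserted.
For some $L$, the attaching vertices are $L$-dense in $F_0$. Let $\mu$ be a
covering map from $\Gamma'$, and let $h$ be the distance to the set of
vertices of total index at least $10$. Then $h$ is constant on fibers, and
$h\le L+1$ on $F_0$. Along $A'_n$, from its first vertex outside $F_0$
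onward, $h$ takes the values $0,1,2,\ldots$. Call a vertex $x$ \emph{deep}
if $h(x)>L+1$.

Suppose $x\in A'_n$ is deep and $\mu(x)=\mu(x')$. Then $x'$ is deep, say
$x'\in A'_{n'}$. At a deep vertex there is exactly one edge along which $h$
increases, and exactly one along which it decreases. So $\mu$ identifies the
outward rays from $x$ and $x'$ edge by edge, and these rays have the same
sequence of indices. Discarding the slack edges and comparing periods gives
$n=n'$. Then $h(x)=h(x')$ gives $x=x'$. Thus every deep vertex is a fiber.

The tree $\Gamma'$ has no leaves, and the attaching vertices are $L$-dense
in $F_0$. So each side of each edge contains a deep vertex. Distances to
deep vertices therefore distinguish all vertices, and $\mu$ is injective.
\end{proof}

\paragraph{An example}
Theorem~7 of \cite{MSW:QT} says that a uniform quasisimilarity action on the
$n$-adic numbers $\Q_n$ which is cocompact on distinct pairs is bilipschitz
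conjugate to a similarity action on some $\Q_m$. It is left open there
whether cocompactness is needed. An aperiodic tree shows that it is.

\begin{proposition}
There is a group of $2$-bilipschitz homeomorphisms of $\Q_2$ which is not
bilipschitz conjugate to a group of similarities of any $\Q_m$.
\end{proposition}

\begin{proof}
Let $\Sigma=\Z-\{k!+k\mid k\ge3\}$. This set omits no two consecutive
integers, and it contains no bi-infinite arithmetic progression. A
\emph{$\Sigma$-ball} is a ball of radius $2^{-s}$ with $s\in\Sigma$. Its
\emph{children} are the maximal $\Sigma$-balls properly contained in it. Let
$G$ be the group of homeomorphisms which permute the $\Sigma$-balls of each
radius. It is transitive, and its elements are $2$-bilipschitz.

Suppose a bilipschitz map conjugates $G$ to a group of similarities of
$\Q_m$. These are uniformly bilipschitz, so they are isometries. The balls
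of a given radius in $\Q_m$ therefore pull back to a $G$-invariant partition
of $\Q_2$ into compact open sets. Let $U$ be one of these sets, and let $B$
be the smallest $\Sigma$-ball containing it. Choose $x,y\in U$ in different
children of $B$. The stabilizer of $x$ preserves $U$, and is transitive on
the complement in $B$ of the child containing $x$. The same holds for $y$,
so $U=B$.

Hence the balls of $\Q_m$ of successive radii pull back to $\Sigma$-balls of
radii $2^{-s_i}$, $i\in\Z$. Counting subballs gives $2^{s_{i+1}-s_i}=m$. So
$\Sigma$ contains a bi-infinite arithmetic progression, a contradiction.
\end{proof}

\end{document}
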